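\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Ht}{\widehat{H}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title{Integral cohomology of quotients via Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group of prime order acting on a compact complex manifold $X$
with finitely many fixed points. We give a short proof of Menet's theorem on
the integral cohomology of $X/G$. The toric resolutions and the lattice
computations of the original proof are replaced by one induction on the Tate
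cohomology of the coboundaries of $X$. The same induction gives the torsion in
each odd degree separately, which corrects a conjecture of Menet.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $G=\langle\phi\rangle$ be a group of prime order $p$ acting on a compact
manifold $X$, and let $\pi:X\to M:=X/G$ be the projection. We put
$\sigma:=1+\phi+\cdots+\phi^{p-1}\in\Z[G]$. The integral cohomology groups of
$X$ and $M$ are related by $\pi^*$ and by the transfer
$\pi_*:H^*(X,\Z)\to H^*(M,\Z)$, which satisfy
\begin{equation}\label{transfer}
\pi_*\pi^*=p\id,\qquad \pi^*\pi_*=\sigma
\end{equation}
(see \cite[Chapter III]{Bredon} and \cite{AP}). These identities determine
$H^*(M,\Z)$ once $p$ is inverted. They leave two questions open.
\begin{itemize}
\item[(i)] What is the $p$-torsion of $H^k(M,\Z)$?
\item[(ii)] Modulo torsion, the image of $\pi_*$ has index $p^{\alpha_k(X)}$
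in $H^k(M,\Z)$ for some integer $\alpha_k(X)$, the \emph{coefficient of
surjectivity} of \cite{Menet18}. When does it vanish?
\end{itemize}

For complex manifolds and isolated fixed points, these questions are the
subject of the main theorem of Menet's paper \cite{Menet}. His proof resolves
$M$ by toric blow-ups and studies the integral cohomology of the local toric
models. It then compares the discriminants of two orthogonal sublattices in the
cohomology of the resolution, with correction terms read from the spectral
sequence of equivariant cohomology.

Linear actions on tori had been treated earlier by Adem, Duman and G\'omez
\cite{ADG} and by Davis and L\"uck \cite[Section 1]{DL}. For a torus with
finitely many fixed points, Davis and L\"uck show that the Tate cohomology of
$H^*(X,\Z)$ has a checkerboard pattern, which amounts to condition (3) below.
They deduce $H^*(M,\Z)$ from the multiplicative structure of the spectral
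sequence and from restriction to the fixed points.

We show here that this pattern yields Menet's theorem directly on cochains.
No resolution is needed, and spectral sequences appear only because two of the
alternative hypotheses of the theorem mention them. The tools are classical.
The use of Tate cohomology in fixed point theory goes back to Heller
\cite{Heller} and Swan \cite{Swan}, and we borrow the device of shifting
dimensions through cycles and boundaries from Browder's work on free actions
\cite{Browder}.

\subsection{The main results}
The integers $\ell_\pm^k(X)$ below count two types of indecomposable summands
of the $\Z[G]$-module $H^k(X,\Z)/\tors$; they are defined in
Section~\ref{BNS}. We write $\ell_\pm^{2*}(X)$ and $\ell_\pm^{2*+1}(X)$ for
their sums over even and over odd $k$.

\subsubsection*{Integral cohomology of the quotient}
\begin{thm}[{Menet \cite[Theorems 1.1 and 4.12]{Menet}}]\label{main}
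Let a group $G$ of prime order $p$ act by automorphisms on a compact complex
manifold $X$ of dimension $n$, with a finite number $\eta(G)$ of fixed points.
Suppose that $H^*(X,\Z)$ has no $p$-torsion and that at least one of the
following conditions holds:
\begin{itemize}
\item[(1)] the spectral sequence
$H^i(G,H^k(X,\F))\Rightarrow H_G^{i+k}(X,\F)$ degenerates at $E_2$;
\item[(2)] $\eta(G)=\ell_+^{2*}(X)+\ell_-^{2*+1}(X)$;
\item[(3)] $\ell_+^{2*+1}(X)=\ell_-^{2*}(X)=0$;
\item[(4)] the spectral sequence
$H^i(G,H^k(X,\Z))\Rightarrow H_G^{i+k}(X,\Z)$ degenerates at $E_2$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] $\alpha_k(X)=0$ for $1\le k\le 2n$;
\item[(ii)] $H^{2k}(M,\Z)$ has no $p$-torsion for $0\le k\le n$;
\item[(iii)] for $1\le k\le n-1$,
\[
\tors_p\bigl(H^{2k+1}(M,\Z)\oplus H^{2n-2k+1}(M,\Z)\bigr)
\simeq(\Z/p\Z)^{\eta(G)-\ell_+^{2k}(X)}.
\]
\end{itemize}
\end{thm}

\subsubsection*{Torsion in each odd degree}
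On the way to (iii), we determine its two summands separately.
\begin{thm}\label{odd}
Under the hypotheses of Theorem~\ref{main}, for every $k\ge1$, the group
$\tors_pH^{2k+1}(M,\Z)$ is an $\F$-vector space of dimension
\[
\sum_{j>k}\ell_+^{2j}(X)+\sum_{j\ge k}\ell_-^{2j+1}(X).
\]
\end{thm}
A different value is proposed in \cite[Conjecture 4.15]{Menet}. We will see in
Section~\ref{examples} that the conjecture fails as stated, and becomes true
after exchanging the degrees $2k+1$ and $2n-2k+1$.

\subsection{Organization of the paper}
Section~\ref{modules} expresses the invariants $\ell_\pm$ through Tate
cohomology. Both theorems are proved in Section~\ref{proofs}, and
Section~\ref{examples} contains two examples. No result of \cite{Menet} or
\cite{Menet18} is used in the proofs.

\subsection{Notation}
By a module we mean a finitely generated $\Z[G]$-module. For a module $T$, we
write $T^G$ for its invariants, $\tors_pT$ for its $p$-primary torsion and
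$T_f$ for $T/\tors T$. We set $\tau:=\phi-1$. Dimensions of vector spaces are
taken over $\F$.

\subsection{Main idea and sketch of the proof}
Let $C^k\supset Z^k\supset B^k$ be the cochains, cocycles and coboundaries of
an invariant triangulation of $X$. As the fixed points are isolated, $C^k$ is
a free $\Z[G]$-module for $k\ge1$. For $k\ge2$, it follows that
\[
H^k(M,\Z)=(Z^k)^G/\sigma B^k.
\]
The $p$-torsion of this group is $(B^k)^G/\sigma B^k$, and $\alpha_k(X)=0$ as
soon as $(Z^k)^G/\sigma Z^k=0$. These two quotients are Tate cohomology
groups. Under condition (3), they are computed by descending induction on $k$
in Lemma~\ref{key}, which is the heart of the proof.

\section{Invariants of a $\Z[G]$-module}\label{modules}

\subsection{Reminders on Tate cohomology}
The Tate cohomology of a module $T$ is given by
\[
\Ht^i(T):=T^G/\sigma T\quad(i\text{ even}),\qquad
\Ht^i(T):=\Ker(\sigma|_T)/\tau T\quad(i\text{ odd}).
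\]
We use the following standard facts \cite[Chapter VIII]{Serre}. These groups
are finite and killed by $p$, and $\Ht^i(T)=H^i(G,T)$ for $i>0$. They vanish
if $T$ is free over $\Z[G]$ or over $\F[G]$, and if $T$ is finite of order
prime to $p$. A short exact sequence of modules induces a long exact sequence
in Tate cohomology, which by periodicity is an exact hexagon. In particular,
the Herbrand index
\[
h(T):=\dim\Ht^0(T)-\dim\Ht^1(T)
\]
is additive in short exact sequences.

\subsection{The Boissi\`ere--Nieper-Wisskirchen--Sarti invariants}\label{BNS}
Let $\xi$ be a primitive $p$-th root of unity. By the theorem of Diederichsen
and Reiner \cite[Theorem 74.3]{CR}, a torsion-free module $T$ is a direct sum
of modules of three types:
\begin{itemize}
\item[---] the trivial module $\Z$;
\item[---] a non-zero fractional ideal $A$ of $\Z[\xi]$, on which $\phi$ acts
as $\xi$;
\item[---] the group $(A,a):=A\oplus\Z$ with $\phi(x,m)=(\xi x+ma,m)$, where
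$A$ is as above and $a\in A\smallsetminus(\xi-1)A$.
\end{itemize}
The numbers of summands of the first and of the second type are denoted by
$\ell_+(T)$ and $\ell_-(T)$, and we put
$\ell_\pm^k(X):=\ell_\pm(H^k(X,\Z)_f)$; see \cite{BNS} and
\cite[Section 2.2]{Menet}. The next lemma is well known. We include its proof
for completeness.

\begin{lemma}\label{dictionary}
Let $T$ be a module without $p$-torsion. Then:
\begin{itemize}
\item[(i)] $\dim\Ht^0(T)=\ell_+(T_f)$ and $\dim\Ht^1(T)=\ell_-(T_f)$;
\item[(ii)] $\dim\Ht^i(T/pT)=\dim\Ht^0(T)+\dim\Ht^1(T)$ for all $i$;
\item[(iii)] $\Ht^i(\Hom(T,\Z))\simeq\Ht^i(T)$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (ii) follows from the hexagon of
$0\to T\xrightarrow{p}T\to T/pT\to0$, since $p$ kills $\Ht^*(T)$. As $\tors T$
has order prime to $p$, we have $\Ht^*(T)=\Ht^*(T_f)$. So we may assume in (i)
and (iii) that $T$ is torsion-free.

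For (i), we examine the three types. We have $\Ht^0(\Z)=\F$ and $\Ht^1(\Z)=0$.
We also have $A^G=0$ and $\sigma A=0$, so that $\Ht^0(A)=0$ and
$\Ht^1(A)=A/(\xi-1)A\simeq\F$. On $(A,a)$, the kernel of $\sigma$ is $A$ and
the image of $\tau$ is $(\xi-1)A+\Z a=A$. Thus $\Ht^1((A,a))=0$. Since
$h((A,a))=h(A)+h(\Z)=0$, the group $\Ht^0((A,a))$ vanishes too.

For (iii), note that $T^G/\sigma T$ is finite and $T/T^G$ is torsion-free.
Hence $\Ht^0(T)=\tors(T/\sigma T)$, and likewise $\Ht^1(T)=\tors(T/\tau T)$.
The transposes of $\sigma$ and $\tau$ are the operators $\sigma$ and
$\phi^{-1}-1$ of $\Hom(T,\Z)$, and $\phi^{-1}-1$ has the same image as $\tau$.
We conclude because an integer matrix and its transpose have the same
elementary divisors.
\end{proof}

\section{Integral cohomology of the quotient}\label{proofs}

\subsection{Notation and hypotheses}
Throughout this section, $X$ and $G$ are as in Theorem~\ref{main}. By Illman's
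theorem \cite{Illman}, a compact smooth manifold with a smooth action of a
finite group has a finite triangulation on which the group acts simplicially.
We choose one and subdivide it barycentrically. A simplex preserved by $G$ is
then fixed pointwise, so it is one of $\eta(G)$ fixed vertices. All other
simplices are permuted freely. The integral cochain complex $(C^*,d)$ of $X$
therefore satisfies
\begin{equation}\label{free}
C^0\simeq\Z^{\eta(G)}\oplus(\text{a free $\Z[G]$-module}),\qquad
C^k\text{ is $\Z[G]$-free for }k\ge1.
\end{equation}
The orbits of simplices are the cells of a CW-structure on $M$. Its cochain
complex is $(C^*)^G$, and $\pi^*$ is induced by the inclusion
$(C^*)^G\subset C^*$.

Let $Z^k$ and $B^k$ be the cocycles and the coboundaries in $C^k$, and let
$H^k:=H^k(X,\Z)$. We have exact sequences of modules
\begin{gather}
0\to Z^k\to C^k\xrightarrow{\,d\,}B^{k+1}\to0,\label{ZCB}\\
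0\to B^k\to Z^k\to H^k\to0.\label{BZH}
\end{gather}
We set
\[
e_k:=\dim\Ht^k(H^k),\qquad o_k:=\dim\Ht^{k+1}(H^k).
\]
By Lemma~\ref{dictionary} (i), the pair $(e_k,o_k)$ is
$(\ell_+^k(X),\ell_-^k(X))$ for $k$ even and $(\ell_-^k(X),\ell_+^k(X))$ for
$k$ odd. So condition (2) reads $\eta(G)=\sum e_k$, and condition (3) says
that all the $o_k$ vanish.

\subsection{Reduction to a single hypothesis}
The two counts (\ref{euler}) and (\ref{modp}) in the next proof are known.
They are combined in the same way in \cite[Sections 2.3 and 2.4]{Menet}, where
the first is credited to Brandhorst and the second is taken from \cite{BNS}.

\begin{lemma}\label{reduction}
Each of the conditions \textup{(1)--(4)} implies that $o_k=0$ for all $k$ and
that $\eta(G)=\sum e_k$.
\end{lemma}

\begin{proof}
By (\ref{free}) and the additivity of $h$ in (\ref{ZCB}) and (\ref{BZH}),
\begin{equation}\label{euler}
\eta(G)=\sum(-1)^kh(C^k)=\sum(-1)^kh(H^k)=\sum e_k-\sum o_k.
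\end{equation}
Hence (2) and (3) are equivalent, and it remains to deduce (3) from (1) and
from (4).

Let $\Lambda$ be $\Z$ or $\F$. Equivariant cohomology is also the abutment of
a spectral sequence $E_1^{k,i}=H^i(G,C^k\otimes\Lambda)\Rightarrow
H_G^{k+i}(X,\Lambda)$; see \cite[Sections VII.5 and VII.7]{Brown}. By
(\ref{free}), its non-zero terms of total degree greater than $2n$ all lie in
the column $k=0$. Thus
\begin{equation}\label{local}
H_G^{2n+1}(X,\Lambda)\simeq H^{2n+1}(G,\Lambda)^{\eta(G)}.
\end{equation}

Assume (4). For $\Lambda=\Z$, the group (\ref{local}) is zero. So are its
graded pieces $H^{2n+1-k}(G,H^k)=\Ht^{k+1}(H^k)$ for $0\le k\le2n$, and this
is (3).

Assume (1). For $\Lambda=\F$, the group (\ref{local}) has dimension $\eta(G)$.
As $H^*$ has no $p$-torsion, its graded pieces are the groups
$H^{2n+1-k}(G,H^k/pH^k)$ for $0\le k\le2n$. Lemma~\ref{dictionary} (ii) gives
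\begin{equation}\label{modp}
\eta(G)=\sum e_k+\sum o_k,
\end{equation}
and comparison with (\ref{euler}) yields (3).
\end{proof}

\subsection{Tate cohomology of the cocycles and coboundaries}
\begin{lemma}\label{key}
For all $k\ge1$, we have
\[
\Ht^k(Z^k)=\Ht^k(B^k)=0\qquad\text{and}\qquad
\dim\Ht^{k+1}(B^k)=\sum_{j\ge k}e_j.
\]
\end{lemma}

\begin{proof}
This is clear for $k>2n$. Let $k\ge1$ and assume the statement for $k+1$.
Since $C^k$ is free, (\ref{ZCB}) gives
$\Ht^i(Z^k)\simeq\Ht^{i+1}(B^{k+1})$ for all $i$. By the induction hypothesis,
\[
\Ht^k(Z^k)=0\qquad\text{and}\qquad\dim\Ht^{k+1}(Z^k)=\sum_{j>k}e_j.
\]
By Lemma~\ref{reduction} we have $o_k=0$, so the hexagon of (\ref{BZH}) becomes
\[
0\to\Ht^k(B^k)\to\Ht^k(Z^k)\to\Ht^k(H^k)\to\Ht^{k+1}(B^k)\to
\Ht^{k+1}(Z^k)\to0.
\]
Its second term is zero. Therefore $\Ht^k(B^k)=0$ and
$\dim\Ht^{k+1}(B^k)=e_k+\sum_{j>k}e_j$.
\end{proof}

\subsection{Proof of the main theorem}
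The kernel of $\pi^*$ is killed by $p$ because of (\ref{transfer}), and it
contains $\tors_pH^k(M,\Z)$ because $H^k$ has no $p$-torsion. Hence
\begin{equation}\label{kernel}
\tors_pH^k(M,\Z)=\Ker\bigl(\pi^*:H^k(M,\Z)\to H^k\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main} \textup{(i)}]
Let $k\ge1$ and $y\in H^k(M,\Z)$. We claim that $\pi^*y=\sigma x$ for some
$x\in H^k$. If $k$ is odd, this holds because $\pi^*y$ is invariant and
$\dim\Ht^0(H^k)=o_k=0$. If $k$ is even, it holds because $\pi^*y$ is the class
of an invariant cocycle and $\Ht^0(Z^k)=0$ by Lemma~\ref{key}. Now
(\ref{transfer}) gives $\pi^*(y-\pi_*x)=0$, so $y-\pi_*x$ is torsion by
(\ref{kernel}). Thus $\alpha_k(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} \textup{(ii)} and of
Theorem~\ref{odd}]
The group $H^0(M,\Z)$ is torsion-free. Let $k\ge2$. Since $C^{k-1}$ is free,
we have $(C^{k-1})^G=\sigma C^{k-1}$, and so $d\bigl((C^{k-1})^G\bigr)=\sigma
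B^k$. It follows that $H^k(M,\Z)=(Z^k)^G/\sigma B^k$, and (\ref{kernel})
becomes
\[
\tors_pH^k(M,\Z)=(B^k)^G/\sigma B^k=\Ht^0(B^k).
\]
By Lemma~\ref{key}, this $\F$-vector space is zero for $k$ even, and it has
dimension $\sum_{j\ge k}e_j$ for $k$ odd. These are the two statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} \textup{(iii)}]
As $G$ preserves the orientation of $X$, Poincar\'e duality is an isomorphism
of modules $(H^{2n-j})_f\simeq\Hom(H^j,\Z)$. Hence $e_{2n-j}=e_j$ by
Lemma~\ref{dictionary}. By Theorem~\ref{odd} and Lemma~\ref{reduction}, the
group in (iii) is an $\F$-vector space of dimension
\[
\sum_{j>2k}e_j+\sum_{j>2n-2k}e_j=\sum_{j>2k}e_j+\sum_{j<2k}e_j
=\eta(G)-e_{2k}=\eta(G)-\ell_+^{2k}(X).\qedhere
\]
\end{proof}

\begin{rmk}
The complex structure served only to orient $X$. The proof applies unchanged
to a smooth orientation-preserving action with finitely many fixed points on
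a closed oriented manifold of dimension $2n$. This includes the setting of
\cite[Remark 4.2]{Menet}, and no assumption on the action near the fixed
points is needed.
\end{rmk}

\section{Examples of applications}\label{examples}

Conjecture 4.15 of \cite{Menet} states that $\tors_pH^{2k+1}(M,\Z)$ has
dimension
\[
\sum_{j<k}\bigl(\ell_+^{2j}(X)+\ell_-^{2j+1}(X)\bigr)=\sum_{j<2k}e_j.
\]
For $1\le k\le n-1$, the last proof shows that this number is the dimension of
$\tors_pH^{2n-2k+1}(M,\Z)$. The two dimensions need not be equal.

\begin{ex}
Let $p>n$, and let $\phi$ act on $X=\mathbb{P}^n$ by
$\diag(1,\xi,\ldots,\xi^n)$. The fixed points are the $n+1$ coordinate points.
The action on cohomology is trivial, so (3) holds and $\ell_+^{2j}(X)=1$ for
$0\le j\le n$. Theorem~\ref{odd} gives
\[
\tors_pH^{2k+1}(\mathbb{P}^n/G,\Z)\simeq(\Z/p\Z)^{n-k}\qquad(1\le k\le n-1),
\]
whereas the conjectured dimension is $k$. The conjecture thus fails for $n=3$
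and $p=5$.
\end{ex}

\begin{ex}
Let $X$ be a complex torus of dimension $n\ge1$ and let $\phi=-\id$. Then
$\phi$ acts on $H^j$ as $(-1)^j$, so (3) holds and $e_j=\binom{2n}{j}$. For
$k\ge1$, Theorem~\ref{odd} gives
\[
\dim\tors_2H^{2k+1}(X/G,\Z)=\sum_{j>2k}\binom{2n}{j},
\]
in agreement with \cite{ADG} and \cite{DL}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ADG} A.~Adem, A.~N.~Duman and J.~M.~G\'omez, \emph{Cohomology of
toroidal orbifold quotients}, J. Algebra \textbf{344} (2011), 114--136.

\bibitem{AP} M.~A.~Aguilar and C.~Prieto, \emph{Transfers for ramified
covering maps in homology and cohomology}, Int. J. Math. Math. Sci. (2006),
Art. ID 94651.

\bibitem{BNS} S.~Boissi\`ere, M.~Nieper-Wisskirchen and A.~Sarti, \emph{Smith
theory and irreducible holomorphic symplectic manifolds}, J. Topol. \textbf{6}
(2013), 361--390.

\bibitem{Bredon} G.~E.~Bredon, \emph{Introduction to compact transformation
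groups}, Academic Press, 1972.

\bibitem{Browder} W.~Browder, \emph{Cohomology and group actions}, Invent.
Math. \textbf{71} (1983), 599--607.

\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in
Mathematics 87, Springer, 1982.

\bibitem{CR} C.~W.~Curtis and I.~Reiner, \emph{Representation theory of finite
groups and associative algebras}, Interscience, 1962.

\bibitem{DL} J.~F.~Davis and W.~L\"uck, \emph{The topological $K$-theory of
certain crystallographic groups}, J. Noncommut. Geom. \textbf{7} (2013),
373--431.

\bibitem{Heller} A.~Heller, \emph{Homological resolutions of complexes with
operators}, Ann. of Math. (2) \textbf{60} (1954), 283--303.

\bibitem{Illman} S.~Illman, \emph{Smooth equivariant triangulations of
$G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978),
199--220.

\bibitem{Menet18} G.~Menet, \emph{On the integral cohomology of quotients of
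manifolds by cyclic groups}, J. Math. Pures Appl. \textbf{119} (2018),
280--325.

\bibitem{Menet} G.~Menet, \emph{Integral cohomology of quotients via toric
geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Article 3;
arXiv:1908.05953.

\bibitem{Serre} J.-P.~Serre, \emph{Local fields}, Graduate Texts in
Mathematics 67, Springer, 1979.

\bibitem{Swan} R.~G.~Swan, \emph{A new method in fixed point theory}, Bull.
Amer. Math. Soc. \textbf{65} (1959), 128--130.

\end{thebibliography}

\end{document}
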